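\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Growing planar networks with branching on one or both sides:\\ strong laws and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tips move in the plane at unit speed, emit perpendicular tips, and stop when they run into the network already drawn. When all daughters turn to the same side, Bansaye, Raoul and Toma\v{s}evi\'c proved an $L^2$ law of large numbers for the rectangles cut out by the network. They left open almost sure convergence and the case of branching on both sides. We solve both problems. For one-sided branching, we obtain a strong law up to the optimal exponential growth of test functions, the exact mean square error, a functional central limit theorem and a law of the iterated logarithm. For two-sided branching with arbitrary positive rates, we obtain a strong law and a central limit theorem. The number of faces at time $t$ grows like $t^2$ in both cases, but its fluctuations drop from order $t^{3/2}$ to order $t$ as soon as the second rate is positive. The proofs use a spectral gap for the front of the network and a planarity bound for the tips left behind it.
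\end{abstract}

\tableofcontents

\section{Introduction}

We study a planar network drawn by tips which branch at right angles and cannot cross existing branches. Such networks are simple models for mycelia and branched organs, see \cite{Hannezo,BRT}. After a change of scale, and a reflection if needed, one parameter $q\geq0$ remains. The rules are as follows.
\begin{itemize}
\item Two tips leave the origin along the positive half-axes. All tips move straight on at speed $1$.
\item Each tip emits daughters to its left at rate $1$ and to its right at rate $q$. The daughters of the two initial tips are kept only if they point into the quadrant $Q=(0,\infty)^2$.
\item A tip stops when it reaches a point of the network. If two tips reach a point at the same time, both stop.
\end{itemize}
This is one quadrant of the network started from four orthogonal tips. For $q=0$, it is the mirror image of the model of Bansaye, Raoul and Toma\v{s}evi\'c \cite{BRT}. For $q>0$, simultaneous arrivals do occur, and our rule is the unmodified one among the three simulated in \cite[Section 7.2]{BRT}.

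For $q=0$, the network is encoded in \cite{BRT} by a branching process of rectangles with length $L$, width $\ell$ and age $a$. Let $Z_t$ be the counting measure of the finite rectangles and $h$ the area. The main result of that paper, \cite[Theorem 5.1]{BRT}, is that
$$\frac{\langle Z_t,f\rangle}{t^2}\longrightarrow\frac{\Pi(f)}{2\Pi(h)}\quad\text{in }L^2,\qquad\text{when } |f|\leq Ke^{(L+\ell)/5},$$
with mean square error $O(1/t)$. Here $\Pi$ is an explicit measure, and in fact $\Pi(h)=1$. In \cite[Section 6]{BRT}, almost sure convergence is left open and the rate is expected to be sharp. Branching on both sides is singled out there as the most interesting extension, the obstacle being that the branching process of rectangles is lost.

We first complete the picture for $q=0$. The convergence holds almost surely when $|f|\leq Ke^{\alpha(L+\ell)}$ with $\alpha<1$, and this range of $\alpha$ is optimal. For frozen rectangles, $\Pi$-integrability of $f$ is enough (Theorem \ref{thm:slln}). For $\alpha<1/2$ we prove that
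$$\left(\frac{\langle Z_{nt},f\rangle-\Pi(f)(nt)^2/2}{n^{3/2}}\right)_{t\geq0}\Longrightarrow\left(\sigma(f)\int_0^tB_s\,ds\right)_{t\geq0},$$
where $B$ is a Brownian motion. We also obtain the equivalent of the mean square error and a law of the iterated logarithm (Theorem \ref{thm:fluct}).

Our main result concerns $q>0$. Let $Z^q_t$ be the counting measure of the faces of the network at time $t$, which need not be rectangles. For every $q>0$, Theorem \ref{thm:two} gives a deterministic measure $\Pi_q$ such that
$$\frac{\langle Z^q_t,f\rangle}{t^2}\longrightarrow\frac{\Pi_q(f)}2\quad\text{a.s. and in }L^2,\qquad
\frac{\langle Z^q_t,f\rangle-\E\langle Z^q_t,f\rangle}{t}\Longrightarrow \mathcal N\Big(0,\frac{\sigma_q^2(f)}2\Big).$$
Both $\sigma(1)$ and $\sigma_q(1)$ are positive. So for $f=1$, the mean square error in the law of large numbers is exactly of order $t^{-1}$ when $q=0$, and of order $t^{-2}$ when $q>0$.

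To replace the branching property, we isolate the \emph{front}, drawn by the tips whose ancestral path only goes north or east. It does not feel the other tips, and it cuts the quadrant into bounded cells which are then filled independently. Read line by line, the front is a stationary Markov process with a spectral gap. Inside a cell we have no exact structure. We control the number of tips there by observing that two large T-junctions with the same orientation cannot be close without crossing.

Section \ref{sec:construction} constructs the network and Section \ref{sec:moments} proves the estimate inside a cell. Section \ref{sec:one} treats $q=0$. Sections \ref{sec:front} and \ref{sec:two} treat $q>0$, and Section \ref{sec:discussion} lists what remains open.

\paragraph{Literature.}
For $q=0$ we take from \cite{BRT} the rectangle process, its double immigration structure and the density of $\Pi$. Integrated Brownian motion and its law of the iterated logarithm are known to govern the second generation of iterated random walks \cite{IRS,IKK}. These results do not apply directly, since here the weight of an individual depends on the step made by its mother. Our proof of Lemma \ref{lem:rows} follows the scheme of \cite{IKK}.

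For $q>0$, the front is the space-time diagram of the colliding bullet model with creations. Poisson stationary laws for bullet models are studied in \cite{BCES}, and for this one by Casse \cite{Casse}, so we do not claim the invariance statement in Proposition \ref{prop:gap} as new. We have not found the spectral gap in the literature. The T-junction argument is a quantitative use of the idea behind Moore's triod theorem \cite{Moore}. For Gilbert tessellations, where the tips start from Poisson seeds and do not branch, limit theorems are proved in \cite{SS}.

\paragraph{Notation: constants and norms.}
We write $|z|=|x|+|y|$ for $z=(x,y)$, and $\|\cdot\|_k$ for the $L^k(\Pp)$ norm. For a bounded set $F$, its \emph{size} $D(F)$ is the larger side of the smallest axis-parallel rectangle containing it. Constants $c,c_k$ may change from line to line. They may depend on $q$ and on the test function, but not on time, position or size. We set $\lambda=1+q$ and $\theta=\min(1,q)$.

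\section{Construction of the network and decomposition}\label{sec:construction}

\subsection{The network with fusion}

A tip $u$ keeps its name when it emits a daughter. Let $b_u$ be its birth time and $\gamma_u(t)$ its position. First let all tips move and branch forever. These \emph{free} tips are dominated by a Yule process, so their number at any finite time has all moments. Birth places have conditional densities, so a.s.\ distinct free tips move on distinct lines and no two daughters are born at the same time.

We say that $u$ \emph{reaches} $\gamma_u(t)$ at time $t>b_u$ if it has not stopped before $t$. It stops at the first time $d_u>b_u$ at which it reaches a point that another tip reaches at some time $\leq d_u$. Its later daughters are then erased, with their descendants. Only finitely many intersections have to be examined in a bounded time interval, so this defines the network by induction. Let $\mathcal N_t$ be the union of the trajectories up to time $t$. By construction,
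\begin{equation}\label{eq:nocross}
\text{no point is interior to two trajectories.}
\end{equation}
No tip reaches $z$ before time $|z|$. A point $z$ of an axis is reached at that time only by an initial tip. Hence the initial tips never stop and the network stays in $\overline Q$.

\subsection{Confined networks}

Let $C$ be a simple polygon with axis-parallel sides. In a \emph{network confined in $C$}, one or two \emph{roots} each run along a side of $C$ during a prescribed time interval, and emit daughters into $C$ at rate $1$ or $q$. Their descendants obey the rules above and also stop on $\partial C$. We write $N$ for the total number of tips other than the roots, and $\Lambda$ for the total length drawn, roots included.

At any time, the trajectories cut $C$ into at most $1+N$ components. Indeed, attaching the genealogical forest to $\partial C$ creates no new cycle, each stop creates at most one, and Euler's formula applies.

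\subsection{One-sided branching: rectangles and blocks}\label{sec:blocks}

Let $q=0$. We recall the description given in \cite[Sections 2 and 4]{BRT}. A rectangle $(L,\ell,a)$ ages at speed $1$. While $a<L$, it splits at rate $1$ into $(L-a,\ell,0)$ and $(\ell,a,0)$. It is \emph{frozen} once $a=L$. The process starts from $(\infty,\infty,0)$, and $Z_t$ counts the finite rectangles present at time $t$.

Let $\Delta_i,\Delta_{ij}$, $i,j\geq1$, be independent exponential variables with mean $1$. Put $T_i=\Delta_1+\dots+\Delta_i$ and $S_{ij}=\Delta_{i1}+\dots+\Delta_{ij}$, with $T_0=S_{i0}=0$. The \emph{block} $(i,j)$ is the rectangle $(\Delta_i,\Delta_{ij},0)$, born at time $T_i+S_{ij}$, together with its progeny. Thus
$$Z_t=\sum_{i,j\geq1}\zeta_{ij}(t-T_i-S_{ij}),$$
where $\zeta_{ij}(s)=0$ for $s<0$ and, given the $\Delta$'s, the $\zeta_{ij}$ are independent rectangle processes started from $(\Delta_i,\Delta_{ij},0)$.

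Geometrically, a block is a network confined in a rectangle, with one root. Let $N_{ij}$ and $\Lambda_{ij}$ be its number of tips and its length. The block never holds more than $1+N_{ij}$ rectangles, all with $L+\ell\leq\Delta_i+\Delta_{ij}$. They are all frozen at time $\Lambda_{ij}$ after its birth, since some tip is moving until then.

Put $\xi_{ij}=\langle\zeta_{ij}(\infty),f\rangle$. The limiting measures of \cite{BRT} are
$$\Pi(f)=\E\,\xi_{11},\qquad \Pi_x(f)=\E[\xi_{11}\mid\Delta_1=x].$$
Area is conserved, so $\Pi(h)=\E[\Delta_1\Delta_{11}]=1$. By \cite[Proposition 4.4]{BRT}, $\Pi$ is carried by $\{a=L\}$ and has density
$$g(L,\ell)=\sum_{k\geq1}\frac{k+1}{((k-1)!)^2}\Big(ke^{-(k+1)L-k\ell}+\frac{k+1}ke^{-(k+1)(L+\ell)}\Big).$$
We only use the consequence
\begin{equation}\label{eq:density}
2e^{-2L-\ell}\leq g(L,\ell)\leq c\,e^{-2L-\ell}.
\end{equation}

\subsection{Two-sided branching: front tips and late tips}\label{sec:fronttips}

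Let $q>0$. A tip is a \emph{front tip} if it and all its ancestors move north or east. Otherwise it is \emph{late}. A front tip reaches a point $z$ at time exactly $|z|$, and a late tip strictly later. Therefore a late tip never stops a front tip, and two front tips whose trajectories meet arrive simultaneously and both stop. The union $\mathcal F$ of the front trajectories is the \emph{front}.

The front can thus be built without reference to time. Eastward lines emit northward lines at rate $1$ per unit length, northward lines emit eastward lines at rate $q$, and two lines end where they meet. In particular,
\begin{equation}\label{eq:sym}
\text{the law of $\mathcal F$ is invariant under }(x,y)\mapsto(qy,x/q).
\end{equation}

We build $\mathcal F$ by increasing height. Let $\eta_y\subset(0,\infty)$ be the set of abscissas of the northward front lines present just above height $y$. Then $\eta_0$ is a Poisson process of intensity $1$. Write $x_1<x_2<\cdots$ for the points of the current configuration $\eta$, and $x_0=0$. Each $x_i$, $i\geq0$, \emph{fires} at rate $q$. Its eastward daughter runs to $x_{i+1}$, stops the line there, and emits new northward lines on the way. So $\eta$ jumps to the configuration
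\begin{equation}\label{eq:jump}
\eta^{(i)}:\quad\text{$\eta$ with its restriction to $(x_i,x_{i+1}]$ replaced by a fresh Poisson process of intensity $1$.}
\end{equation}
For any $D>0$, the restriction of $(\eta_y)$ to $(0,D]$ is a Markov jump process with the same description, where $x_i=D$ when $i$ exceeds the number $\#\eta$ of points. It does not explode, because a bounded box contains finitely many front tips.

\section{Moments of a confined network}\label{sec:moments}

It is not clear a priori that a network confined in a large polygon is finite. We prove that it is, with polynomial bounds.

\begin{prop}\label{prop:moments}
Let $q\geq0$, $D\geq1$, and let $k\geq1$ be an integer. For every network confined in a polygon of size at most $D$,
$$\|N\|_k+\|\Lambda\|_k\leq c_kD^{2k+3}.$$
\end{prop}

We need two preliminary facts. First, if a counting process $J$ has a continuous compensator $A$, then
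\begin{equation}\label{eq:counting}
\|1+J_\infty\|_k\leq1+k2^{k-1}\|A_\infty\|_k.
\end{equation}
Indeed, $(1+J_\infty)^k\leq1+k2^{k-1}\int(1+J_{s-})^{k-1}dJ_s$. After localization, we take expectations, replace $dJ$ by $dA$, and apply H\"older's inequality. Second, the fate of a tip does not depend on its own daughters.

\begin{lemma}\label{lem:causal}
In a confined network, give a tip $u$ an additional daughter, with its free progeny, at a time $s\in(b_u,d_u)$. Then $d_u$ is unchanged.
\end{lemma}

\begin{proof}
This is clear for a root. Otherwise, consider the cone $\Gamma=\{(z,t):t\geq s+|z-\gamma_u(s)|\}$. It contains all added tips, and an ancestral path which enters it never leaves it. Moreover, if $(z,t)\notin\Gamma$, then $(z,t')\notin\Gamma$ for all $t'\leq t$. So whether a tip is born or stops at a point outside $\Gamma$ depends only on events outside $\Gamma$. By induction on the successive events, the two networks coincide outside $\Gamma$.

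After time $s$, the tip $u$ moves on the boundary of $\Gamma$. It stops at time $t$ if $\gamma_u(t)\in\partial C$, or if another tip reaches $\gamma_u(t)$ at a time $t'\leq t$. If $t'<t$, this visit is outside $\Gamma$. If $t'=t$, the other tip moves perpendicularly to $u$, so it was outside $\Gamma$ at all earlier times. In both cases the visit occurs in one network if and only if it occurs in the other.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
We halt all tips at a finite time, so that all moments are finite, and we prove a bound independent of this time. Monotone convergence then concludes. Let $n=2+N$, and let $n(s-)$ be $2$ plus the number of non-root tips born before time $s$. The compensator of the number of births is at most $\lambda\Lambda$, so \eqref{eq:counting} gives
\begin{equation}\label{eq:nLambda}
\|n\|_k\leq c_k(1+\|\Lambda\|_k).
\end{equation}

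Fix $\delta\in(0,1)$. For a tip $u$, let $I_u$ be the set of times in $(b_u,d_u)$ which are within $\delta$ of $b_u$, or within $\delta$ of $d_u$, or which follow the birth of a daughter of $u$ by a positive time at most $\delta$. The lengths of these sets add up to at most $3\delta n$. A daughter of $u$ is \emph{bad} if it is born at a time in $I_u$. It is \emph{good} if it is not bad and its trajectory is longer than $\delta$. Let $N_b$ be the number of bad tips.

{\bf First step: good tips are few.}
We claim that two good tips with the same direction cannot be born in the same half-open square of side $\delta$. Suppose that both go east, from $(x,y)$ and $(x',y')$. Their mothers are distinct, since otherwise the younger tip would be bad. So $x\neq x'$, say $x<x'$. The first tip covers $[x,x+\delta]\times\{y\}$. The mother of the second covers $\{x'\}\times[y'-\delta,y'+\delta]$, as the second is not bad. The point $(x',y)$ is interior to both segments. This contradicts \eqref{eq:nocross}, or the rule that tips stop on $\partial C$ if that mother is a root. The other directions are identical.

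Hence there are at most $4(D/\delta+1)^2\leq16D^2/\delta^2$ good tips. Every trajectory has length at most $D$, so
\begin{equation}\label{eq:Lambda}
\Lambda\leq2D+\delta N+DN_b+16D^3/\delta^2.
\end{equation}

{\bf Second step: bad tips are rare.}
The $m$-th bad tip $v$ satisfies $n(b_v-)\geq m$. Therefore
$$N_b^k\leq k\sum_{v\text{ bad}}n(b_v-)^{k-1}.$$
The free daughters of a tip $u$, marked by their free progenies, form a Poisson process of rate at most $\lambda$. We apply the Mecke formula \cite[Theorem 4.1]{LP} to it. Inserting a daughter at time $s$ changes nothing before $s$. By Lemma \ref{lem:causal}, it does not change $d_u$ either. So the inserted daughter is born and bad exactly when $s$ belongs to the set $I_u$ of the original network. This gives
$$\E N_b^k\leq k\lambda\,\E\sum_u\int_{I_u}n(s-)^{k-1}ds\leq3k\lambda\delta\;\E n^k.$$

Inserting this bound and \eqref{eq:nLambda} in \eqref{eq:Lambda}, we obtain
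$$\|\Lambda\|_k\leq c_k\big(\delta+D(3k\lambda\delta)^{1/k}\big)(1+\|\Lambda\|_k)+18D^3/\delta^2.$$
Take $\delta=\varepsilon_kD^{-k}$, with $\varepsilon_k$ so small that the factor in front of $1+\|\Lambda\|_k$ is at most $1/2$. This bounds $\|\Lambda\|_k$, and then \eqref{eq:nLambda} bounds $\|N\|_k$.
\end{proof}

\section{One-sided branching: strong law and fluctuations}\label{sec:one}

In this section $q=0$. Test functions are measurable functions of finite rectangles $(L,\ell,a)$.

\subsection{Almost sure convergence}

\begin{theorem}\label{thm:slln}
i) For every $f\geq0$, we have $t^{-2}\langle Z_t,f1_{a=L}\rangle\to\Pi(f)/2\in[0,\infty]$ a.s.

ii) If $|f(L,\ell,a)|\leq\bar f(L,\ell)$ with $\iint\bar f(L,\ell)e^{-L-\ell}\,dL\,d\ell<\infty$, then $t^{-2}\langle Z_t,f\rangle\to\Pi(f)/2$ a.s.
\end{theorem}

Together with \eqref{eq:density}, this shows that for $f=e^{\alpha(L+\ell)}$ the limit of $t^{-2}\langle Z_t,f\rangle$ is finite if and only if $\alpha<1$.

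\begin{proof}
In case i), replace $f$ by $f1_{a=L}$. We may assume $\Pi(f)<\infty$, since the other case follows by truncation. Put $\xi^*_{ij}=\xi_{ij}$. In case ii), let $\xi^*_{ij}$ be the sum of $\bar f$ over all rectangles ever born in block $(i,j)$. A rectangle of length $L$ freezes without splitting with probability $e^{-L}$. Hence $\E\xi^*_{11}=\Pi(e^L\bar f)$, which is finite by \eqref{eq:density}. In both cases, $\xi_{ij}^*$ is integrable and dominates $|\langle\zeta_{ij}(s),f\rangle|$ for all $s$.

The array of blocks is stationary in $(i,j)$ and extends naturally to $\mathbb Z^2$. It is ergodic because its rows are i.i.d. The triangles $\{i,j\geq1,\ i+j\leq n\}$ form a tempered F{\o}lner sequence. So the pointwise ergodic theorem \cite[Theorem 1.2]{Lindenstrauss} gives
\begin{equation}\label{eq:ergodic}
t^{-2}\sum_{i+j\leq t}w_{ij}\longrightarrow\E w_{11}/2\quad\text{a.s.}
\end{equation}
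for every integrable functional $w$ of a block.

Fix $\varepsilon\in(0,1/2)$ and $R>0$. By Chernoff's bound and the Borel--Cantelli lemma, a.s.\ for $t$ large, $|T_i-i|+|S_{ij}-j|\leq\varepsilon t$ for all $i,j\leq2t$. For $t$ large, the blocks with $i+j>(1+\varepsilon)t$ are then not yet born at time $t$. Those with $i+j\leq(1-2\varepsilon)t$ and $\Lambda_{ij}\leq R$ are entirely frozen. Applying \eqref{eq:ergodic} to $\xi^*$ and $\xi^*1_{\Lambda>R}$, we get
$$\limsup_{t\to\infty}t^{-2}\Big|\langle Z_t,f\rangle-\sum_{i+j\leq t}\xi_{ij}\Big|\leq c\,\varepsilon\,\E\xi^*_{11}+\E[\xi^*_{11};\Lambda_{11}>R].$$
Since $\Lambda_{11}<\infty$ a.s., the right-hand side is arbitrarily small. We conclude by \eqref{eq:ergodic} with $w=\xi$.
\end{proof}

\subsection{Fluctuations}

\begin{theorem}\label{thm:fluct}
Let $|f|\leq Ke^{\alpha(L+\ell)}$ with $0\leq\alpha<1/2$. Put
$$\mathcal E_t=\langle Z_t,f\rangle-\frac{t^2}2\Pi(f),\qquad\sigma^2(f)=\int_0^\infty\big(\Pi_x(f)-x\Pi(f)\big)^2e^{-x}dx.$$
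Then $\sigma(f)<\infty$ and the following hold.

i) $\E[\mathcal E_t^2]=\sigma^2(f)\,t^3/3+O(t^{5/2})$.

ii) $(n^{-3/2}\mathcal E_{nt})_{t\geq0}$ converges in law, locally uniformly, to $(\sigma(f)\int_0^tB_s\,ds)_{t\geq0}$.

iii) For both signs, $\displaystyle\limsup_{t\to\infty}\frac{\pm\mathcal E_t}{\sqrt{t^3\log\log t}}=\sqrt{2/3}\;\sigma(f)$ a.s.
\end{theorem}

Since $\Pi_x(1)\geq1$ for all $x>0$, we have $\sigma(1)>0$. The rate of \cite{BRT} is therefore sharp. Convergence in $L^2$ fails for $f=e^{\alpha(L+\ell)}$ when $\alpha>1/2$. Indeed, with probability at least $ce^{-t}$, the first block has $\Delta_1\leq1$ and $\Delta_{11}\in[t-3,t-2]$, and it freezes without splitting.

Call a process \emph{negligible} if it is $O(t)$ in $L^2$ and $o(t^{3/2})$ a.s. We start by showing that the randomness inside each row of blocks is negligible.

\begin{lemma}\label{lem:rows}
Let $0\leq\alpha<1/2$. Let $w,d$ be non-negative functionals of a block, with $d_{ij}\leq\Lambda_{ij}$ and
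$$w_{ij}\leq\bar w_{ij}:=Ke^{\alpha(\Delta_i+\Delta_{ij})}(1+N_{ij}).$$
Put $m(x)=\E[w_{11}\mid\Delta_1=x]$ and
$$A(t)=\sum_{i,j}w_{ij}1_{T_i+S_{ij}+d_{ij}\leq t},\qquad H(t)=\sum_i(t-T_i)_+\,m(\Delta_i).$$
Then $A-H$ is negligible.
\end{lemma}

\begin{proof}
Write $\E_x$ for the expectation given $\Delta_1=x$, and fix $\alpha'\in(\alpha,1/2)$. By Proposition \ref{prop:moments},
\begin{equation}\label{eq:bx}
\E_x[w_{11}^2]^{1/2}+\E_x[w_{11}(1+\Delta_{11}+d_{11})]\leq b(x):=ce^{\alpha'x}.
\end{equation}
Given $\Delta_1=x$, the blocks of the first row are i.i.d. Let
$$Y(s)=\sum_jw_{1j}1_{S_{1j}+d_{1j}\leq s},\qquad G(r)=\E_x[w_{11};\Delta_{11}+d_{11}\leq r].$$
The conditional mean of the $j$-th term of $Y(s)$, given the previous blocks, is $G(s-S_{1,j-1})$. Hence
$$Y(s)=M+G(s)+\sum_{j\geq1}G(s-S_{1j}),$$
where $M$ is a sum of martingale differences with $\E_xM^2\leq(1+s)\E_x[w_{11}^2]$. The last sum is a Poisson integral, with mean $\int_0^sG$ and variance $\int_0^sG^2$. Since $0\leq G\leq m(x)$ and $\int_0^\infty(m(x)-G)=\E_x[w_{11}(\Delta_{11}+d_{11})]$, we get
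$$|\E_xY(s)-s\,m(x)|\leq b(x),\qquad\Var_xY(s)\leq4(1+s)b(x)^2.$$
The rows are independent given $(\Delta_i)$, so
$$\E\big[(A(t)-H(t))^2\mid(\Delta_i)\big]\leq\Big(\sum_{T_i\leq t}b(\Delta_i)\Big)^2+4(1+t)\sum_{T_i\leq t}b(\Delta_i)^2.$$
We enlarge both sums to $\{i:T_{i-1}\leq t\}$ and use Wald's identities. As $\E b(\Delta_1)^2<\infty$, the expectation is $O(t^2)$.

By Chebyshev's inequality and the Borel--Cantelli lemma, $A-H=o(t^{3/2})$ a.s.\ along $t_k=k^{3/2}$. Both $A$ and $H$ are non-decreasing, and a.s.
$$H(t_{k+1})-H(t_k)\leq(t_{k+1}-t_k)\sum_{T_i\leq t_{k+1}}m(\Delta_i)=O(t_k^{4/3}).$$
So the estimate holds for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
We have
$$\Big|\langle Z_t,f\rangle-\sum_{i,j}\xi_{ij}1_{T_i+S_{ij}\leq t}\Big|\leq2\sum_{i,j}\bar w_{ij}\big(1_{T_i+S_{ij}\leq t}-1_{T_i+S_{ij}+\Lambda_{ij}\leq t}\big).$$
The right-hand side is negligible by Lemma \ref{lem:rows}, because $H$ does not depend on $d$. Applying the lemma also to the positive and negative parts of $\xi$, we find that $\langle Z_t,f\rangle-\sum_i(t-T_i)_+\Pi_{\Delta_i}(f)$ is negligible.

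The variables $\chi_i=\Pi_{\Delta_i}(f)-\Delta_i\Pi(f)$ are i.i.d.\ and centered, with variance $\sigma^2(f)$. By \eqref{eq:bx}, $|\chi_i|\leq ce^{\alpha'\Delta_i}$, so this variance is finite. Put
$$I(t)=\sum_i\chi_i\,(t-T_{i-1})_+.$$
Writing $t^2/2=\sum_i\int_{T_{i-1}}^{T_i}(t-s)_+ds$, we get
$$\Big|\sum_i(t-T_i)_+\Pi_{\Delta_i}(f)-\frac{t^2}2\Pi(f)-I(t)\Big|\leq\sum_{T_{i-1}\leq t}\big(|\chi_i|\Delta_i+|\Pi(f)|\Delta_i^2\big).$$
This is $O(t)$ a.s.\ and in $L^2$. Hence $\mathcal E-I$ is negligible.

The terms of $I(t)$ are martingale differences, so $\E I(t)^2=\sigma^2(f)(t^2+t^3/3)$. This proves i). Next, $I(t)=\int_0^tW_{\nu(s)}ds$, where $W_n=\chi_1+\dots+\chi_n$ and $\nu(s)=\#\{i:T_{i-1}\leq s\}$. Almost surely, $\nu(tu)/t\to u$ locally uniformly in $u$. Donsker's theorem then gives ii).

Finally, by Strassen's theorem \cite{Strassen}, the functions $u\mapsto W_{\lfloor tu\rfloor}/\sqrt{2t\log\log t}$ are a.s.\ relatively compact as $t\to\infty$. Their limit points are the functions $\sigma(f)\phi$ with $\phi(0)=0$ and $\int\phi'^2\leq1$. The time change $\nu$ does not alter these limit points. The extreme values of $\int_0^1\phi=\int_0^1(1-u)\phi'(u)\,du$ are $\pm1/\sqrt3$, which gives iii).
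\end{proof}

\section{The front for two-sided branching}\label{sec:front}

From now on $q>0$.

\subsection{Stationarity and spectral gap}

\begin{prop}\label{prop:gap}
Fix $D>0$. Let $(P_y)$ be the semigroup of $(\eta_y)$ restricted to $(0,D]$, and let $\mu$ be the law of the Poisson process of intensity $1$ on $(0,D]$. Then $\mu$ is invariant, and for every bounded measurable $\varphi$,
$$\Var_\mu(P_y\varphi)\leq e^{-qy}\Var_\mu(\varphi).$$
\end{prop}

\begin{proof}
The generator is $\mathcal L\varphi(\eta)=q\sum_{i=0}^{\#\eta}\E[\varphi(\eta^{(i)})-\varphi(\eta)\mid\eta]$. Let $\eta$ have law $\mu$, and put $\mathcal H_i=\sigma(x_1,\dots,x_i)$. The event $\{i\leq\#\eta\}$ belongs to $\mathcal H_i$. Work on this event and condition on $\mathcal H_{i+1}$. By \eqref{eq:jump}, $\eta^{(i)}$ consists of $x_1,\dots,x_i$, a Poisson process on $(x_i,x_{i+1}]$, and an independent Poisson process on $(x_{i+1},D]$. This is exactly the conditional law of $\eta$ given $\mathcal H_i$. Hence, on $\{i\leq\#\eta\}$,
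\begin{equation}\label{eq:key}
\E[\varphi(\eta)-\varphi(\eta^{(i)})\mid\mathcal H_{i+1}]=\E[\varphi(\eta)\mid\mathcal H_{i+1}]-\E[\varphi(\eta)\mid\mathcal H_i].
\end{equation}
The right-hand side is a martingale increment, and it vanishes on $\{i>\#\eta\}$. Taking expectations and summing over $i$ gives $\mu(\mathcal L\varphi)=0$. Squaring first, and using Jensen's inequality, gives
\begin{equation}\label{eq:poincare}
\Var_\mu(\varphi)\leq\E\sum_{i=0}^{\#\eta}\big(\varphi(\eta^{(i)})-\varphi(\eta)\big)^2.
\end{equation}

Let $\varphi_y=P_y\varphi$. The backward equation reads $\partial_y\varphi_y=\mathcal L\varphi_y$. Since $|\mathcal L\varphi_y|\leq2q(1+\#\eta)\sup|\varphi|$, we may differentiate under $\mu$. First, $\partial_y\mu(\varphi_y)=0$, which is invariance. Then, using $\mu(\mathcal L(\varphi_y^2))=0$ and \eqref{eq:poincare},
$$\partial_y\Var_\mu(\varphi_y)=2\mu(\varphi_y\mathcal L\varphi_y)=-q\,\E\sum_{i=0}^{\#\eta}\big(\varphi_y(\eta^{(i)})-\varphi_y(\eta)\big)^2\leq-q\Var_\mu(\varphi_y).\qedhere$$
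\end{proof}

The initial state $\eta_0$ is Poisson, so $(\eta_y)$ is stationary. Combined with the symmetry \eqref{eq:sym}, this gives two-dimensional information.

\begin{lemma}\label{lem:mixing}
i) For every $z\in\overline Q$, the set $(\mathcal F-z)\cap Q$ has the same law as $\mathcal F\cap Q$.

ii) Consider two closed half-planes at distance $r$ from each other, bounded by lines parallel to one of the axes. If $U,V\in L^2$ depend on the front in the first and in the second half-plane respectively, then
$$|\Cov(U,V)|\leq e^{-\theta r/2}\|U\|_2\|V\|_2.$$
\end{lemma}

\begin{proof}
Part i) holds for vertical shifts by stationarity, for horizontal shifts by \eqref{eq:sym}, and in general by composition.

For ii), consider first $\{y\leq y_0\}$ and $\{y\geq y_0+r\}$. By density, we may assume that $U,V$ are bounded and depend only on the strip $\{x\leq D\}$. By the Markov property, the conditional expectation of $V$ given the strip up to height $y_0$ is $P_r\varphi(\eta_{y_0})$, for some $\varphi$ with $\Var_\mu(\varphi)\leq\Var V$. Proposition \ref{prop:gap} gives the bound with $e^{-qr/2}$. By \eqref{eq:sym}, the bound holds with $e^{-r/2}$ in the other direction.
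\end{proof}

\subsection{The cells of the front}

The connected components of $Q\setminus\mathcal F$ are called \emph{cells}.

\begin{lemma}\label{lem:cells}
Almost surely, every cell is a bounded polygon. Its right side is a whole northward front trajectory, its top side is a whole eastward front trajectory, and these two sides span the smallest rectangle containing it. Given the front, the late tips in the different cells form independent confined networks, whose roots are these two front tips.
\end{lemma}

\begin{proof}
Since $\eta_y$ is Poisson for every $y$, a.s.\ every firing point has a right neighbor. Consider a northward line at abscissa $x>0$, born at height $y_0$. Let $p(y)$ be its left neighbor in $\{0\}\cup\eta_y$. The line ends at the first height $y_1$ at which its current left neighbor fires, and $y_1<\infty$ because this happens at rate $q$. Before $y_1$, no point is created between $p(y)$ and $x$. So $p$ is a non-increasing step function on $(y_0,y_1)$. The polygon
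$$\{(x',y):y_0<y<y_1,\ p(y-)<x'<x\}$$
avoids the front. Its boundary lies in the front: the bottom side is covered by the mother of the line, each step of $p$ by the eastward tip which stopped the previous neighbor, and the top side by the tip emitted at height $y_1$. These polygons cover $Q\setminus\mathcal F$, so they are the cells. Moreover, every front trajectory other than the axes is the right or top side of exactly one of them.

A late daughter of a front tip goes south from an eastward line or west from a northward line. So it enters a cell through the top or the right side. These births and their progenies are independent of the randomness used to build $\mathcal F$. A late tip arrives on the front strictly after the front tip, so it stops there and never leaves its cell.
\end{proof}

The \emph{anchor} $z_C$ of a cell $C$ is the lower left corner of the smallest rectangle containing it. By Lemma \ref{lem:cells}, we may give the cells i.i.d.\ marks, independent of $\mathcal F$, with the following property. The network in $C$, shifted by $z_C$ in space and by $|z_C|$ in time, is a fixed function of $C-z_C$ and of the mark of $C$.

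For integers $i,j\geq0$ and $R\geq1$, let
$$\mathcal C_{ij}^R=\{C:\ z_C\in[i,i+1)\times[j,j+1),\ R-1\leq D(C)<R\}.$$

\begin{lemma}\label{lem:tails}
For every $\beta<\theta/2$, we have $\|\#\mathcal C^R_{ij}\|_2\leq ce^{-\beta R}$, uniformly in $i,j,R$.
\end{lemma}

\begin{proof}
These cells lie in the box $\mathcal B=[i,i+R+1]\times[j,j+R+1]$. Their number is at most the number of eastward front tips born in $\mathcal B$. Counted by increasing height, this number has compensator
$$q\int_j^{j+R+1}\#\big((\{0\}\cup\eta_y)\cap[i,i+R+1]\big)\,dy.$$
Each $\eta_y$ is Poisson, so \eqref{eq:counting} and Minkowski's inequality give $\|\#\mathcal C_{ij}^R\|_k\leq c_kR^2$ for all $k$.

The length of an eastward trajectory is the gap to the right of the point which fires. Hence the mean number of eastward trajectories born in $\mathcal B$ with length at least $R-1$ is at most $q(R+1)(R+2)e^{-(R-1)}$. By \eqref{eq:sym}, the corresponding bound for northward trajectories is $cR^2e^{-qR}$. By Lemma \ref{lem:cells}, it follows that $\Pp(\mathcal C_{ij}^R\neq\varnothing)\leq cR^2e^{-\theta R}$. We conclude with H\"older's inequality,
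$$\|\#\mathcal C_{ij}^R\|_2\leq\|\#\mathcal C_{ij}^R\|_k\;\Pp(\mathcal C_{ij}^R\neq\varnothing)^{1/2-1/k},$$
taking $k$ large.
\end{proof}

\section{Two-sided branching: $L^2$ computations and convergence}\label{sec:two}

A \emph{face} at time $t$ is a bounded connected component of $\R^2\setminus\mathcal N_t$. Test functions are now measurable, translation invariant functions of a bounded open set. We put
$$\langle Z^q_t,f\rangle=\sum_{F\text{ face at time }t}f(F).$$
The network $\mathcal N_t$ is contained in the triangle $\{z\in\overline Q:|z|\leq t\}$, and it contains the part of the front in this triangle. So every face lies in the triangle, and inside a single cell.

Let $\xi_C(t)$ be the sum of $f$ over the faces contained in the cell $C$ at time $t$, and let $\xi_C$ be its final value. Define
$$X_{ij}^R=\sum_{C\in\mathcal C_{ij}^R}\xi_C,\qquad X_{ij}=\sum_{R\geq1}X_{ij}^R,\qquad\Pi_q(f)=\E X_{11}.$$
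Thus $\Pi_q$ is the mean counting measure of final faces per unit area.

\begin{theorem}\label{thm:two}
Let $q>0$ and $|f(F)|\leq Ke^{\alpha D(F)}$ with $0\leq\alpha<\min(1,q)/2$. Then $\Pi_q(|f|)<\infty$ and the following hold.

i) For all integers $n\geq1$,
$$\E\sup_{n\leq t\leq n+1}\Big(\langle Z^q_t,f\rangle-\frac{t^2}2\Pi_q(f)\Big)^2\leq cn^2.$$
In particular, $t^{-2}\langle Z_t^q,f\rangle\to\Pi_q(f)/2$ a.s.\ and in $L^2$.

ii) There is $\sigma_q^2(f)\in[0,\infty)$ such that $t^{-2}\Var\langle Z^q_t,f\rangle\to\sigma_q^2(f)/2$ and
$$\frac{\langle Z^q_t,f\rangle-\E\langle Z^q_t,f\rangle}t\Longrightarrow\mathcal N\big(0,\sigma_q^2(f)/2\big).$$

iii) We have $\Pi_q(1)>0$ and $\sigma_q^2(1)>0$.
\end{theorem}

We prepare the proof with two estimates. Let $N_C$ and $\Lambda_C$ be the number of tips and the length of the network confined in $C$, and put $\tau_C=2D(C)+\Lambda_C$. The boundary of $C$ is complete at time $|z_C|+2D(C)$. After that, some tip is moving until the confined network is finished. Therefore
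\begin{equation}\label{eq:xiC}
\xi_C(t)=0\ \text{ if }t\leq|z_C|,\qquad\xi_C(t)=\xi_C\ \text{ if }t\geq|z_C|+\tau_C,
\end{equation}
and at all times $|\xi_C(t)|\leq Ke^{\alpha D(C)}(1+N_C)$. We use the envelope
$$\bar X_{ij}^R=\sum_{C\in\mathcal C_{ij}^R}Ke^{\alpha R}(1+N_C)(1+\tau_C)^2.$$

\begin{lemma}\label{lem:envelope}
There is $\varepsilon>0$ such that $\|\bar X^R_{ij}\|_2\leq ce^{-\varepsilon R}$ for all $i,j,R$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:moments}, each term of $\bar X_{ij}^R$ has conditional $L^2$ norm at most $cR^ce^{\alpha R}$ given the front. We apply Minkowski's inequality conditionally, and then Lemma \ref{lem:tails} with $\beta\in(\alpha,\theta/2)$.
\end{proof}

Call an array $(Y_{ij})$ \emph{$R$-local} if each $Y_{ij}$ is a function of the marked cells in $\mathcal C_{ij}^1\cup\dots\cup\mathcal C_{ij}^R$.

\begin{lemma}\label{lem:local}
Let $(Y_{ij})$ and $(Y'_{ij})$ be $R$-local. Let $U\in L^2$ be a function of the $Y_{ij}$ with $j\leq j_0$, and let $V\in L^2$ be a function of the $Y'_{ij}$ with $j\geq j_0+r$. Then
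\begin{equation}\label{eq:localmix}
|\Cov(U,V)|\leq e^{-\theta(r-R-1)_+/2}\|U\|_2\|V\|_2.
\end{equation}
The same holds with $i$ in place of $j$. Consequently, for every finite set $\mathcal I$ of indices,
\begin{equation}\label{eq:localvar}
\Var\sum_{\mathcal I}Y_{ij}\leq cR^2\sum_{\mathcal I}\|Y_{ij}\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Only the case $r>R+1$ needs an argument. The cells involved in $U$ lie below height $j_0+R+1$, and those involved in $V$ lie above height $j_0+r$. They are distinct, so $U$ and $V$ are independent given the front. Their conditional expectations depend on the front in the two corresponding half-planes, and Lemma \ref{lem:mixing} ii) applies. For \eqref{eq:localvar}, we apply \eqref{eq:localmix} to each pair of terms, in the direction in which their indices differ most, and use $2ab\leq a^2+b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
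By Lemma \ref{lem:envelope}, the $X_{ij}$ are bounded in $L^2$ and $\Pi_q(|f|)<\infty$. By Lemma \ref{lem:mixing} i), the array $(X_{ij})_{i,j\geq1}$ is stationary, and so are the truncations used below. Let
$$\mathbb T_n=\{(i,j):i,j\geq1,\ i+j\leq n\},\qquad\Sigma_n=\sum_{\mathbb T_n}X_{ij}.$$
Then $\E\Sigma_n=\Pi_q(f)\,n(n-1)/2$. By Lemmas \ref{lem:envelope} and \ref{lem:local}, the sum over $(i',j')$ of $|\Cov(X_{ij}^R,X_{i'j'}^{R'})|$ is at most $c(R+R')^2e^{-\varepsilon(R+R')}$. So the covariances of $(X_{ij})$ are absolutely summable, and
\begin{equation}\label{eq:varSigma}
\Var\Sigma_n/\#\mathbb T_n\longrightarrow\sigma_q^2(f),
\end{equation}
where $\sigma_q^2(f)$ is the sum of these covariances over all lags in $\mathbb Z^2$.

{\bf First step: comparison with $\Sigma_n$.}
For $t\in[n,n+1]$, write
$$\langle Z_t^q,f\rangle-\Sigma_n=\sum_R\sum_{i,j\geq0}\rho_{ij}^R(t),\qquad\rho_{ij}^R(t)=\sum_{C\in\mathcal C_{ij}^R}\big(\xi_C(t)-\xi_C1_{(i,j)\in\mathbb T_n}\big).$$
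Define weights $w_{ij}=(1+n-i-j)^{-2}$ on $\mathbb T_n$, $w_{ij}=1$ for the other indices with $i+j\leq n+1$, and $w_{ij}=0$ elsewhere. Then $\sum w_{ij}^2\leq\sum w_{ij}\leq cn$.

Let $(i,j)\in\mathbb T_n$. By \eqref{eq:xiC}, a cell contributes to $\rho^R_{ij}(t)$ only if $\tau_C>n-i-j-2$, and then $1+n-i-j\leq3(1+\tau_C)$. For the other indices we use the bound on $|\xi_C(t)|$, or \eqref{eq:xiC} when $i+j\geq n+2$. In all cases,
$$\sup_{n\leq t\leq n+1}|\rho_{ij}^R(t)|\leq18\,w_{ij}\bar X_{ij}^R.$$
Minkowski's inequality and Lemma \ref{lem:envelope} give
$$\Big\|\sup_{n\leq t\leq n+1}|\langle Z_t^q,f\rangle-\Sigma_n|\Big\|_2\leq cn.$$
With \eqref{eq:varSigma}, this proves the inequality in i). Almost sure convergence follows from the Borel--Cantelli lemma, since $\sum n^2/n^4<\infty$.

Moreover, the array $(\rho^R_{ij}(t))$ is $R$-local. So \eqref{eq:localvar} gives
$$\Var\big(\langle Z_t^q,f\rangle-\Sigma_n\big)^{1/2}\leq c\sum_RRe^{-\varepsilon R}\sqrt n=o(n).$$
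It is therefore enough to prove ii) for $\Sigma_n$.

{\bf Second step: asymptotic normality.}
Clip $\sum_{R\leq R_0}X_{ij}^R$ to $[-M,M]$, center it, and call the result $Y_{ij}$. By \eqref{eq:localvar},
$$n^{-1}\Var\Big(\Sigma_n-\sum_{\mathbb T_n}Y_{ij}\Big)^{1/2}\leq c\sum_{R>R_0}Re^{-\varepsilon R}+cR_0\,\varepsilon(R_0,M),$$
where $\varepsilon(R_0,M)$ is the $L^2$ norm of the clipping error. The bound is arbitrarily small if we take $R_0$, and then $M$, large. So it suffices to prove a central limit theorem for the bounded, centered, stationary and $R_0$-local array $(Y_{ij})$. As in \eqref{eq:varSigma}, $n^{-2}\Var\sum_{\mathbb T_n}Y_{ij}$ has a limit $v$. In the rest of this step, constants may depend on $R_0$ and $M$.

For $i_1\leq i_2\leq i_3\leq i_4$, we apply \eqref{eq:localmix} to separate the first or the last factor from the other three. This gives
$$|\E[Y_{i_1j}Y_{i_2j}Y_{i_3j}Y_{i_4j}]|\leq ce^{-\theta\max(i_2-i_1,\,i_4-i_3)/2}.$$
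Hence the sum of the $Y_{ij}$ over one row of $\mathbb T_n$ has fourth moment at most $cn^2$.

We now use Bernstein's blocking method. Split the rows into groups of $\lfloor n^{1/4}\rfloor$ consecutive rows, separated by $\lfloor n^{1/8}\rfloor$ rows. Let $G_1,G_2,\dots$ be the sums over the groups. The separating rows contain $o(n^2)$ sites, so their total has variance $o(n^2)$ by \eqref{eq:localvar}. By \eqref{eq:localmix}, the covariances between distinct groups add up to $o(1)$. Thus $n^{-2}\sum_k\Var G_k\to v$. Applying \eqref{eq:localmix} to one group after another, we also get, for $u\in\R$,
$$\Big|\E e^{\mathrm iu\sum_kG_k/n}-\prod_k\E e^{\mathrm iuG_k/n}\Big|\leq cn\,e^{-\theta n^{1/8}/2}\longrightarrow0.$$
Finally, by Minkowski's inequality, $\sum_k\E G_k^4\leq cn^{3/4}\,(n^{1/4})^4\,n^2=o(n^4)$. Lyapunov's theorem shows that the product converges to $e^{-vu^2/2}$. This proves ii).

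{\bf Third step: non-degeneracy.}
Take $f=1$. Every cell contains a final face. By stationarity, $\mathcal C_{11}=\bigcup_R\mathcal C_{11}^R$ is non-empty with positive probability. Hence $\Pi_q(1)>0$. The cells are filled independently given the front, so
$$\Var\Sigma_n\geq\E\Var(\Sigma_n\mid\mathcal F)=\#\mathbb T_n\;\E\sum_{C\in\mathcal C_{11}}\Var(\xi_C\mid\mathcal F).$$
Given the front, the events $\{N_C=0\}$ and $\{N_C=1\}$ both have positive probability. On them, $\xi_C$ equals $1$ and $2$ respectively. So each conditional variance is positive, and $\sigma_q^2(1)>0$ by \eqref{eq:varSigma}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two orders of fluctuation have a simple origin. When $q=0$, the vertical lines born on the horizontal axis never stop. The width $\Delta_i$ of a strip then affects a number of rectangles proportional to $t$, and only about $t$ strips are averaged. When $q>0$, a vertical front line ends after an exponential length with mean $1/q$, and correlations decay in both directions. It would be interesting to describe the crossover, which one expects when $qt$ is of order one.

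Several questions remain open. We have no closed formula for $\Pi_q$ when $q>0$, and we do not claim that the exponent $\min(1,q)/2$ in Theorem \ref{thm:two} is optimal. Our analysis of the front uses the rule that both tips stop at a simultaneous arrival, so it does not cover the two modified rules simulated in \cite{BRT}. Nor do we treat random branching angles, the other extension proposed there.

\end{document}
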